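\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Part}{\mathcal{P}_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Span}[1]{\langle #1\rangle}

\begin{document}

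\title[Defects and intractability in a normalizer chain]{Subnormal defects and intractability in the normalizer chain of the translation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the translation group of $\F_p^n$, inside a Sylow $p$-subgroup $\Sigma$ of $\Sym(p^n)$. About $n$ terms of the chain of normalizers starting from $T$ have been described by means of integer partitions. We study the remaining way up to $\Sigma$, for every prime $p$. Setting $\kappa=1-2^{1-p}$, we prove that the subnormal defect of $T$ in $\Sigma$ is asymptotic to $\kappa(p-1)n^2/2$, and we determine the growth of its whole normal closure series. Taking normalizers increases the defect. It is asymptotic to $\kappa(p-1)n^3/6$ for the first normalizer, a Sylow subgroup of the affine group, and it doubles about $n$ steps later. The normalizer chain therefore has at least cubic length. We also prove that membership in its terms is coNP-complete, already within the first $n+n^{\varepsilon}$ steps. So the known descriptions have no efficiently verifiable extension to the whole chain, unless $\mathrm{P}=\mathrm{NP}$.
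\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime, let $n\ge 3$, and let $\Sigma$ be the group of unitriangular polynomial permutations of $\F_p^n$. It is a Sylow $p$-subgroup of $\Sym(p^n)$ and it contains the group $T$ of translations. The \emph{normalizer chain} is defined by
\begin{equation}\label{eq:chain}
N_{-1}=T,\qquad N_i=N_\Sigma(N_{i-1})\quad (i\ge 0).
\end{equation}
The group $N_0$ is a Sylow $p$-subgroup of $\AGL(n,p)$. We write $L$ for the \emph{length} of the chain, i.e.\ the least $i$ such that $N_i=\Sigma$, and we set
\[
\nu=n-1-\delta_{p,2},\qquad \kappa=1-2^{1-p}.
\]

For $1\le i\le \nu$ the numbers $\log_p|N_i:N_{i-1}|$ are partial sums of a partition function. This was proved for $p=2$ by Aragona, Civino, Gavioli and Scoppola~\cite{rigid}. The analogous statement for a chain of idealizers in a Lie ring is due to Aragona, Civino and Gavioli~\cite{modular}, and Aragona, Gavioli and Nozzi~\cite{normality} transferred it to $\Sigma$ for odd $p$. The pattern ends at $i=\nu$. The next term is governed by unrefinable partitions~\cite{unref,modular}, and for $p=2$ one further term is obtained in~\cite{modular} by a long case analysis.

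These terms cover a very small part of $\Sigma$. Indeed $\log_p|N_\nu|=\exp(O(\sqrt n))$, whereas $\log_p|\Sigma|=(p^n-1)/(p-1)$. It is then natural to ask how far they are from $\Sigma$, and whether the rest of the chain can be described in a similar way.

\subsection{Overview of the new contributions}
The distance from a subgroup $H$ to $\Sigma$ is measured by its \emph{subnormal defect} $d(H)$, the least length of a series $H=H_0\trianglelefteq H_1\trianglelefteq\dots\trianglelefteq H_d=\Sigma$. The minimum is attained by the series of successive normal closures of $H$, which is the descending counterpart of the normalizer chain (cf.~\cite{LS}). In Sec.~\ref{sec:poly} we express both series in terms of monomials.

In Sec.~\ref{sec:defect} we determine the defects of $T,N_0,\dots,N_\nu$ up to a factor $1+O(n^{-1/2})$, uniformly in $p$ (Theorem~\ref{thm:defect}). The main terms are displayed in Table~\ref{tab:defect}.
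\begin{table}[ht]
\centering
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|c|c}
$H$ & any $p$ & $p=2$ & $p=3$\\
\hline\hline
$T$ & $\kappa(p-1)n^2/2$ & $n^2/4$ & $3n^2/4$\\
$N_0,\dots,N_{\nu-1}$ & $\kappa(p-1)n^3/6$ & $n^3/12$ & $n^3/4$\\
$N_\nu$ & $\kappa(p-1)n^3/3$ & $n^3/6$ & $n^3/2$\\
\hline
\end{tabular}}
\medskip
\caption{Asymptotic values of the subnormal defect $d(H)$}
\label{tab:defect}
\end{table}
They show that the known part of the chain moves away from $\Sigma$. In particular $L$ is at least cubic in $n$, although $T$ can be joined to $\Sigma$ in a quadratic number of steps (Corollary~\ref{cor:length}). The proof estimates, for every monomial, the step at which it leaves the normal closure series. It therefore gives the growth of that series from beginning to end (Corollary~\ref{cor:growth}). We also show that $T$ has the least defect among the abelian regular subgroups of $\Sigma$ (Corollary~\ref{cor:regular}).

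In Sec.~\ref{sec:hard} we answer the second question in the negative, assuming $\mathrm P\ne\mathrm{NP}$. For every fixed $p$, deciding whether the permutation attached to a given partition lies in $N_{\nu+s}$ is coNP-complete, even when $s$ is bounded by an arbitrarily small power of $n$ (Theorem~\ref{thm:hard}).

We do not determine the order of magnitude of $L$. This and other open problems are discussed in Sec.~\ref{sec:conclusion}.

\subsection{Related works on wreath products and partitions}
The polynomial description of $\Sigma$ goes back to Kaloujnine~\cite{Kal}, who showed that $\Sigma$ has nilpotency class $p^{n-1}$. Hence $L\le p^{n-1}$. The chain in Eq.~\eqref{eq:chain} was introduced in~\cite{chain}, with a motivation from the cryptanalysis of block ciphers, and a version in characteristic zero is studied in~\cite{integral}. Normal closures in $\Sigma$ are investigated in~\cite{normality}; here the operation is iterated.

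Unrefinability of a partition into distinct parts can be tested in polynomial time~\cite{verification}. In contrast, we show that it is NP-hard to find how many times a partition can be refined. Our reduction combines two standard devices: Poljak's double subdivision of a graph~\cite{Poljak}, and the encoding of a matching problem by sums of distinct integers (for related problems see Hulett, Will and Woeginger~\cite{HWW}).

\section{A monomial representation of subnormal series}\label{sec:poly}
We follow the notation of~\cite{modular}. A partition is identified with its sequence of multiplicities $\Lambda=(\lambda_i)_{i\ge1}$. Its weight is $\wt(\Lambda)=\sum_i i\lambda_i$, its number of parts is $|\Lambda|=\sum_i\lambda_i$, and $x^\Lambda=\prod_i x_i^{\lambda_i}$. Partitions are added and compared entrywise, and $e_j$ is the partition with the single part $j$. The set $\Part(k)$ consists of the partitions with parts at most $k$ and multiplicities at most $p-1$.

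\subsection{Basis elements and leading terms}
The Lie ring of partitions over $\F_p$ has basis
\[
\cB=\{x^\Lambda\partial_k \mid 1\le k\le n,\ \Lambda\in\Part(k-1)\}.
\]
We call $k$ the \emph{level} of $x^\Lambda\partial_k$, and we write $\cB_k$ for the set of basis elements of level $k$. The bracket of two basis elements is either zero or a non-zero multiple of a basis element. Only this basis element will matter.

\begin{definition}
Let $a=x^\Lambda\partial_k$ and $b=x^\Theta\partial_j$ be in $\cB$, with $j<k$. If $\lambda_j\ge1$ and $\lambda_i+\theta_i\le p-1$ for all $i<j$, we set
\[
a*b=b*a=x^{\Lambda+\Theta-e_j}\partial_k.
\]
In all other cases, including that of equal levels, the product is undefined. For $\cS,\cS'\subseteq\cB$, the set $\cS*\cS'$ consists of all the defined products $a*b$ with $a\in\cS$ and $b\in\cS'$.
\end{definition}

The elements of $\Sigma$ are the maps
\[
g\colon (x_1,\dots,x_n)\mapsto\bigl(x_1+g_1,\ x_2+g_2(x_1),\ \dots,\ x_n+g_n(x_1,\dots,x_{n-1})\bigr),
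\]
where each \emph{component} $g_k$ is a reduced polynomial, i.e.\ has degree at most $p-1$ in each variable. We identify $x^\Lambda\partial_k$ with the element whose only non-zero component is $g_k=x^\Lambda$. Thus $T$ is generated by $\cT=\{\partial_1,\dots,\partial_n\}$.

Order the monomials lexicographically, comparing first the exponents of the variables of largest index. For $g\ne1$, let $k$ be least with $g_k\ne0$ and let $x^\Lambda$ be the largest monomial of $g_k$. The \emph{leading term} of $g$ is $\lt(g)=x^\Lambda\partial_k$. For $K\le\Sigma$ we put $\lt(K)=\{\lt(g)\mid 1\ne g\in K\}$.

\begin{lemma}\label{lem:lt}
If $K\trianglelefteq K'\le\Sigma$, then $|K|=p^{|\lt(K)|}$ and $\lt(K)*\lt(K')\subseteq\lt(K)$.
\end{lemma}
\begin{proof}
The map $g\mapsto g_k$ is a homomorphism on the subgroup of $K$ where $g_1=\dots=g_{k-1}=0$. Its image is a vector space of dimension $|\lt(K)\cap\cB_k|$. This gives the order of $K$.

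Let $g,h\in\Sigma$ have leading terms $x^\Lambda\partial_k$ and $x^\Theta\partial_j$, where $j<k$ and the product is defined. The first $k-1$ components of $g^{-1}h^{-1}gh$ vanish, and the $k$-th is $g_k\circ h-g_k$. Expand this difference without reducing. Each term comes from a monomial of $g_k$ by replacing at least one factor $x_l$, with $l\ge j$, by a monomial $m$ of $h_l$. In the lexicographic order on Laurent monomials all the ratios $m/x_l$ are smaller than $1$, and $x^\Theta/x_j$ is strictly larger than the others. So the largest monomial of the expansion is $x^{\Lambda+\Theta-e_j}$, and its coefficient is non-zero since $1\le\lambda_j\le p-1$. This monomial is reduced, while the rule $x_i^p=x_i$ can only decrease the others. Hence the commutator has leading term $\lt(g)*\lt(h)$. It lies in $K$ whenever one of $g,h$ is in $K$ and the other is in $K'$.
\end{proof}

\subsection{Normalizers}
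We call $\cS\subseteq\cB$ \emph{saturated} if $\cT\subseteq\cS$ and $\cS*\cS\subseteq\cS$. Its \emph{idealizer} is
\[
N_\cB(\cS)=\{b\in\cB\mid \{b\}*\cS\subseteq\cS\}.
\]
The next result is known, by~\cite{rigid,modular} for $p=2$ and by~\cite{normality} for odd $p$. We include a proof covering both cases.

\begin{proposition}\label{prop:corr}
Let $\cS$ be saturated. Then $\lt(\Span{\cS})=\cS$, the set $N_\cB(\cS)$ is saturated, and $N_\Sigma(\Span{\cS})=\Span{N_\cB(\cS)}$.
\end{proposition}
\begin{proof}
Since $\cT\subseteq\cS\subseteq N_\cB(\cS)$, both $\cS$ and $N_\cB(\cS)$ are closed under lowering exponents. Let $a=x^\Lambda\partial_k$ and $b=x^\Theta\partial_j$, with $j<k$, and suppose that one of them is in $\cS$ and the other is in $N_\cB(\cS)$. Their commutator in $\Sigma$ changes only the $k$-th coordinate, by
\[
\sum_{s=1}^{\lambda_j}\binom{\lambda_j}{s}x^{\Lambda+s\Theta-se_j}.
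\]
Let $\Gamma_s$ be obtained from $\Lambda+s\Theta-se_j$ by truncating the multiplicities at $p-1$. For $0\le s<\lambda_j$ the partition $\Gamma'=\Gamma_{s+1}-\Theta+e_j$ satisfies $0\le\Gamma'\le\Gamma_s$ and $x^{\Gamma'}\partial_k*b=x^{\Gamma_{s+1}}\partial_k$. By induction, $x^{\Gamma_s}\partial_k\in\cS$ for $1\le s\le\lambda_j$. The reduced form of the $s$-th monomial in the sum divides $x^{\Gamma_s}$. So the commutator lies in the elementary abelian group $S_k=\Span{\cS\cap\cB_k}$.

It follows that $S_j$ normalizes $S_k$ for $j<k$. Then $\Span{\cS}=S_1\cdots S_n$ has order $p^{|\cS|}$, and $\lt(\Span{\cS})=\cS$ by Lemma~\ref{lem:lt}. It also follows that $N_\cB(\cS)$ is contained in $N=N_\Sigma(\Span{\cS})$. Lemma~\ref{lem:lt} gives $\lt(N)\subseteq N_\cB(\cS)$, so equality holds, and this set is saturated by the same lemma. By what we have just proved it generates a group of order $p^{|\lt(N)|}=|N|$.
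\end{proof}

Put $\cN_{-1}=\cT$ and $\cN_i=N_\cB(\cN_{i-1})$, so that $N_i=\Span{\cN_i}$ and $N_i\cap\cB=\cN_i$. Put also $\cU=\cT\cup\{x_j\partial_k\mid 1\le j<k\le n\}$. We will use the following description of the first terms.

\begin{theorem}[{\cite[Sec.~2.3]{modular}}]\label{thm:known}
For $0\le i\le\nu$ we have
\[
\cN_i=\cU\cup\{x^\Lambda\partial_k\in\cB\mid \wt(\Lambda)\le k+i-\nu\}.
\]
\end{theorem}

\subsection{Normal closures}
The \emph{normal closure series} of $H\le\Sigma$ is given by $D_0(H)=\Sigma$ and $D_{s+1}(H)=H^{D_s(H)}$. The defect $d(H)$ is the least $s$ with $D_s(H)=H$.

\begin{definition}
Let $\cH$ be saturated. Put $\cD_0=\cB$, and let $\cD_{s+1}$ be the smallest set containing $\cH$ such that $\cD_{s+1}*\cD_s\subseteq\cD_{s+1}$. The \emph{depth} of $b\in\cB$ with respect to $\cH$ is $\dep(b)=\sup\{s\mid b\in\cD_s\}$.
\end{definition}

By induction, the sets $\cD_s$ are saturated and decreasing.

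\begin{proposition}\label{prop:closure}
Let $\cH$ be saturated and $H=\Span{\cH}$. Then $D_s(H)=\Span{\cD_s}$ for all $s$. Moreover, $d(K)\ge d(H)$ for every $K\le\Sigma$ with $\lt(K)=\cH$.
\end{proposition}
\begin{proof}
Let $\lt(K)=\cH$. By Lemma~\ref{lem:lt} and induction, $\cD_s\subseteq\lt(D_s(K))$ for all $s$. On the other hand $\Span{\cD_{s+1}}\trianglelefteq\Span{\cD_s}$ by Proposition~\ref{prop:corr}, so $D_s(H)\le\Span{\cD_s}$. Taking $K=H$ and comparing orders gives the first claim. For general $K$ and $s=d(K)$ we obtain $\cD_s=\cH$, which gives the second.
\end{proof}

In particular, if $H\ne\Sigma$, then
\begin{equation}\label{eq:defectdepth}
d(H)=1+\max\{\dep(b)\mid b\in\cB\setminus\cH\}.
\end{equation}
It is also immediate from the definition that, whenever $a*b$ is defined,
\begin{equation}\label{eq:rules}
\dep(a*b)\ge\min\{\dep(a),\dep(b)\},\qquad \dep(a*b)\ge\dep(a)+1\ \text{ if } b\in\cH.
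\end{equation}

\section{Subnormal defects and the length of the chain}\label{sec:defect}
In this section we fix a saturated set $\cH$ and estimate the depth of every basis element.

\subsection{Weights and excludants}
\begin{definition}
The \emph{weights} $w_1,\dots,w_n$ of $\cH$ are defined recursively by
\[
w_k=1+\max\{w(\Lambda)\mid x^\Lambda\partial_k\in\cH\},\qquad\text{where } w(\Lambda)=\sum_i\lambda_iw_i.
\]
In particular $w_1=1$. We also set $\ell_k=(p-1)(w_1+\dots+w_{k-1})$.
\end{definition}

\begin{remark}\label{rem:interval}
Every integer in $[0,\ell_k]$ equals $w(F)$ for some $F\in\Part(k-1)$. This follows by induction on $k$, since $w_k\le\ell_k+1$ and $\ell_{k+1}=\ell_k+(p-1)w_k$.
\end{remark}

It will be convenient to record the parts missing from a basis element. For $A=(a_i)\in\Part(k-1)$ we write
\[
[A;k]=\Bigl(\prod_{i<k}x_i^{\,p-1-a_i}\Bigr)\partial_k,
\]
and we call the parts of $A$ the \emph{excludants} of $[A;k]$. For $l<k$, the product $[A;k]*[B;l]$ is defined exactly when $a_l\le p-2$ and $a_i+b_i\ge p-1$ for all $i<l$. It is then equal to $[C;k]$, where
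\begin{equation}\label{eq:product}
c_i=\begin{cases}
a_i+b_i-(p-1)&\text{if } i<l,\\
a_l+1&\text{if } i=l,\\
a_i&\text{if } i>l.
\end{cases}
\end{equation}
Consequently
\begin{equation}\label{eq:weight}
w(C)=w(A)+w(B)-\ell_l+w_l.
\end{equation}

\subsection{An upper bound for the depth}
Put $E_j=\kappa(\ell_1+\dots+\ell_j)$, with $E_0=0$. If $A$ has largest part $j$, define
\[
\gamma(A)=E_{j-1}+(1-2^{-a_j})\ell_j,
\]
and let $\gamma(0)=0$. Since $1\le a_j\le p-1$, we have
\begin{equation}\label{eq:gamma}
E_{j-1}+\ell_j/2\le\gamma(A)\le E_j.
\end{equation}

\begin{proposition}\label{prop:upper}
Assume that $w_{k+1}\le pw_k$ for all $k<n$. If $[A;k]\notin\cH$, then $\dep([A;k])\le\gamma(A)+w(A)$.
\end{proposition}
\begin{proof}
Put $\Phi([A;k])=\gamma(A)+w(A)$ outside $\cH$, and $\Phi=\infty$ on $\cH$. We claim that every defined product satisfies
\begin{equation}\label{eq:potential}
\Phi(a*b)\ge\min\{\Phi(a),\Phi(b)\}+1.
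\end{equation}
The sets $\mathcal Q_s=\{b\mid\Phi(b)\ge s\}$ then contain $\cH$ and satisfy $\mathcal Q_0=\cB$ and $\mathcal Q_s*\mathcal Q_s\subseteq\mathcal Q_{s+1}$. By induction $\cD_s\subseteq\mathcal Q_s$, which is the statement.

To prove the claim, let $a=[A;k]$, $b=[B;l]$ and $c=a*b=[C;k]$, with $l<k$. We may assume $c\notin\cH$. We first check that
\begin{equation}\label{eq:gammas}
\gamma(C)\ge\max\{\gamma(A),\gamma(B)\},\qquad 2\gamma(C)\ge\gamma(A)+\gamma(B)+\ell_l.
\end{equation}
By Eq.~\eqref{eq:gamma} we have $\gamma(B)\le E_{l-1}$. If $A$ has no part larger than $l$, then
\[
\gamma(A)\le E_{l-1}+(1-2^{-a_l})\ell_l,\qquad \gamma(C)=E_{l-1}+(1-2^{-a_l-1})\ell_l,
\]
also when $a_l=0$. If the largest part of $A$ is $j>l$, then, as $\kappa\ge1/2$,
\[
\gamma(C)=\gamma(A)\ge E_l+\ell_j/2\ge E_{l-1}+\ell_l.
\]
Eq.~\eqref{eq:gammas} follows in both situations. We now consider three cases.

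\textsc{Case 1.} Let $b\in\cH$. Then $\ell_l-w(B)\le w_l-1$, so $w(C)\ge w(A)+1$ by Eq.~\eqref{eq:weight}. Since $a\notin\cH$, we get $\Phi(c)\ge\Phi(a)+1$.

\textsc{Case 2.} Let $a\in\cH$. The sequence $\ell_i-w_i$ has consecutive differences $pw_i-w_{i+1}\ge0$. Therefore
\[
w(A)\ge\ell_k-w_k+1\ge\ell_l-w_l+1,
\]
and $w(C)\ge w(B)+1$ by Eq.~\eqref{eq:weight}. Since $b\notin\cH$, we get $\Phi(c)\ge\Phi(b)+1$.

\textsc{Case 3.} Let $a,b\notin\cH$. By Eqs.~\eqref{eq:weight} and~\eqref{eq:gammas}, and since $w(C)\ge w_l\ge1$,
\[
\Phi(a)+\Phi(b)\le2\gamma(C)+w(C)-w_l\le2\Phi(c)-2.
\]
This proves Eq.~\eqref{eq:potential}.
\end{proof}

\subsection{A lower bound for the depth}
For $A\in\Part(n-1)$, let $\mu(A)$ be the minimum of $\dep([A;k])$ over all $k\le n$ such that $A\in\Part(k-1)$. Multiplication by $\partial_i$ adds the excludant $i$, so $\mu(A)\le\mu(A')$ whenever $A\le A'$.

\begin{lemma}\label{lem:small}
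Let $s\le n$. If $A\in\Part(n-1)$ has no part smaller than $s$ and $F\in\Part(s-1)$, then $\mu(A+F)\ge\mu(A)+w(F)$.
\end{lemma}
\begin{proof}
We use induction on $w(F)$, the case $F=0$ being trivial. Let $j$ be the smallest part of $F$, and choose $x^\Theta\partial_j\in\cH$ with $w(\Theta)=w_j-1$. Then $F'=F-e_j+\Theta$ lies in $\Part(s-1)$ and $w(F')=w(F)-1$. Whenever $[A+F;k]$ is defined, it equals $[A+F';k]*x^\Theta\partial_j$. So $\mu(A+F)\ge\mu(A+F')+1$ by Eq.~\eqref{eq:rules}.
\end{proof}

The next lemma is the main step. The small excludants can be shared between the two factors of a product so as to balance their depths. They disappear in the product, and can then be used again.

\begin{lemma}\label{lem:average}
Let $2\le s\le l\le n-1$, and let $A\in\Part(n-1)$ and $B\in\Part(l-1)$ have no part smaller than $s$. Assume $a_l\le p-2$ and $a_i+b_i\ge p-1$ for $s\le i<l$. Define $C$ by Eq.~\eqref{eq:product} for $i\ge s$, and by $c_i=0$ for $i<s$. If $y,z$ are real numbers with $0\le y\le\ell_s$, $\mu(A)\ge z+y$ and $\mu(B)\ge z$, then
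\[
\mu(C)\ge z+\frac{y+\ell_s-1}{2}.
\]
\end{lemma}
\begin{proof}
By Remark~\ref{rem:interval} there is $F\in\Part(s-1)$ with $|w(F)-(\ell_s-y)/2|\le1/2$. Let $\bar F\in\Part(s-1)$ have multiplicities $p-1-f_i$, so that $w(\bar F)=\ell_s-w(F)$. By Lemma~\ref{lem:small}, both $\mu(A+F)$ and $\mu(B+\bar F)$ are at least $z+(y+\ell_s-1)/2$. Whenever $[C;k]$ is defined, it equals $[A+F;k]*[B+\bar F;l]$. We conclude by Eq.~\eqref{eq:rules}.
\end{proof}

Starting from $y=0$, after $a$ applications of the map $y\mapsto(y+\ell_s-1)/2$ one obtains $(1-2^{-a})(\ell_s-1)$. After $p-1$ applications one obtains
\[
\eta_s=\kappa(\ell_s-1),
\]
which explains the constant $\kappa$. The sequence $(\eta_s)_{s\ge2}$ is non-negative and non-decreasing.

For $s\le t$, let $I(s,t)$ be the partition with parts $s,s+1,\dots,t$, each of multiplicity $p-1$.

\begin{lemma}\label{lem:intervals}
Let $2\le s<t\le n-1$ and let $z$ be a real number.
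\begin{enumerate}
\item If $\mu(I(s,t-1))\ge z$, then $\mu(I(s,t))\ge z+\eta_s$.
\item If $s\le t-2$, $\mu(I(s,t-2))\ge z$ and $\mu(I(t-1,t-1))\ge z$, then $\mu(e_t)\ge z$ and $\mu(I(t,t))\ge z+\eta_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts we apply Lemma~\ref{lem:average} $p-1$ times with $l=t$, starting from $y=0$.

For (1), take $A=I(s,t-1)+ae_t$ and $B=I(s,t-1)$, for $a=0,\dots,p-2$. Each application gives $C=A+e_t$.

For (2), take first $A=I(t-1,t-1)$ and $B=I(s,t-2)$, which gives $C=e_t$. Then take $A=ae_t$ and $B=I(s,t-1)$, for $a=1,\dots,p-2$. Here $\mu(B)\ge\mu(I(s,t-2))\ge z$, and $C=(a+1)e_t$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $b\in\cB$ have largest excludant $j$. For every integer $r\ge1$,
\[
\dep(b)\ge\frac{r}{r+1}\,\kappa\sum_{s=2}^{j-r-3}(\ell_s-1).
\]
\end{proposition}
\begin{proof}
Put $u_t=\frac{r}{r+1}\sum_{s=2}^{t-r-2}\eta_s$, empty sums being zero. We prove by induction on $t$ that
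\[
\mu(I(t,t))\ge u_t\quad\text{and}\quad\mu(e_t)\ge u_{t-1}\qquad(1\le t\le n-1).
\]
Let $s=t-r-2$. If $s<2$ there is nothing to prove. Otherwise, the induction hypothesis and $r$ applications of Lemma~\ref{lem:intervals}(1) give
\[
\mu(I(s,t-2))\ge u_s+r\eta_s.
\]
The difference $u_{t-1}-u_s$ is $r/(r+1)$ times a sum of at most $r+1$ terms $\eta_i$ with $i<s$. It is therefore at most $r\eta_s$. So Lemma~\ref{lem:intervals}(2) applies with $z=u_{t-1}$, and it gives both inequalities because $u_t\le u_{t-1}+\eta_s$.

Finally, if $b=[A;k]$, then $\dep(b)\ge\mu(A)\ge\mu(e_j)\ge u_{j-1}$.
\end{proof}

\subsection{The defects of the first normalizers}
It remains to compute the weights.

\begin{lemma}\label{lem:weights}
The weights of $\cT$ are $w_j=1$, and those of $\cN_i$ are $w_j=j$ for $0\le i<\nu$. The weights of $\cN_\nu$ are $w_1=1$ and $w_j=2j-1-\delta_{p,2}$ for $j\ge2$. In each case $w_{j+1}\le pw_j$.
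\end{lemma}
\begin{proof}
The case of $\cT$ is clear. For the others we use Theorem~\ref{thm:known} and induction on $j\ge2$. If $0\le i<\nu$, then every $x^\Lambda\partial_j\in\cN_i$ has $w(\Lambda)=\wt(\Lambda)\le j-1$, with equality for $x_{j-1}\partial_j$.

If $x^\Lambda\partial_j\in\cN_\nu$, then either $\wt(\Lambda)\le j-1$, or $\wt(\Lambda)=j$ and $|\Lambda|\ge2$. For odd $p$ this gives
\[
w(\Lambda)=2\wt(\Lambda)-|\Lambda|\le2j-2.
\]
For $p=2$ we have $w_2=2$, and for $j\ge3$ we get
\[
w(\Lambda)=2\wt(\Lambda)-2|\Lambda|+\lambda_1\le2j-3.
\]
Both bounds are attained by $x_1x_{j-1}\partial_j$. The last claim is immediate.
\end{proof}

In the rest of this section all implied constants are absolute.

\begin{theorem}\label{thm:defect}
Let $-1\le i\le\nu$, and put
\[
(c,m)=\begin{cases}
(1/2,\,2)&\text{if } i=-1,\\
(1/6,\,3)&\text{if } 0\le i<\nu,\\
(1/3,\,3)&\text{if } i=\nu.
\end{cases}
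\]
If $b\in\cB\setminus\cN_i$ has largest excludant $j$, then its depth with respect to $\cN_i$ is
\begin{equation}\label{eq:depth}
\dep(b)=(1-2^{1-p})(p-1)\bigl(cj^m+O(j^{m-1/2})\bigr).
\end{equation}
The subnormal defect of $N_i$ in $\Sigma$ is
\[
d(N_i)=(1-2^{1-p})(p-1)\bigl(cn^m+O(n^{m-1/2})\bigr).
\]
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:upper} and~\ref{prop:lower}, for every $r\ge1$,
\[
\frac{r}{r+1}\,\kappa\sum_{s=2}^{j-r-3}(\ell_s-1)\le\dep(b)\le\kappa\sum_{s=1}^{j}\ell_s+\ell_{j+1}.
\]
By Lemma~\ref{lem:weights} we have $\ell_s=O((p-1)s^{m-1})$ and
\[
\sum_{s=1}^j\ell_s=(p-1)\bigl(cj^m+O(j^{m-1})\bigr).
\]
The choice $r=\lceil\sqrt j\,\rceil$ gives Eq.~\eqref{eq:depth}. An element outside $\cN_i$ without excludants has depth $0$, by Proposition~\ref{prop:upper}. For $n\ge5$ the monomial of $[e_{n-1};n]$ corresponds to a partition of weight at least $(n-1)(n-2)/2>n$. So this element is not in $\cN_i$, and the largest possible value $j=n-1$ occurs. The formula for $d(N_i)$ now follows from Eq.~\eqref{eq:defectdepth}.
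\end{proof}

\begin{corollary}\label{cor:length}
The length of the normalizer chain satisfies
\[
L\ge(1-2^{1-p})(p-1)\Bigl(\frac{n^3}{3}-O(n^{5/2})\Bigr).
\]
In particular $L/d(T)\ge 2n/3-O(\sqrt n)$.
\end{corollary}
\begin{proof}
The series $N_\nu\trianglelefteq N_{\nu+1}\trianglelefteq\cdots$ reaches $\Sigma$ within $L$ steps, so $L\ge d(N_\nu)$.
\end{proof}

\begin{corollary}\label{cor:growth}
Let $1\le s\le d(T)$ and $J=\sqrt{2s/(\kappa(p-1))}$. Then
\[
\log_p\log_p|\Sigma:D_s(T)|=J+O\bigl(\sqrt J+\log n\bigr).
\]
\end{corollary}
\begin{proof}
By Propositions~\ref{prop:corr} and~\ref{prop:closure}, $\log_p|\Sigma:D_s(T)|$ is the number of basis elements of depth less than $s$. Put $J^{\pm}=J\pm M(1+\sqrt J)$, with $M$ a large absolute constant. Theorem~\ref{thm:defect} gives $J\le n+O(\sqrt n)$, so we may assume $J^-\le n-2$.

By Eq.~\eqref{eq:depth}, an element of depth less than $s$ has no excludant larger than $J^+$. There are at most $np^{J^+}$ such elements. Conversely, let $j=\max\{0,\lfloor J^-\rfloor\}$. The $p^j$ elements $[A;n]$ with $A\in\Part(j)$ lie outside $\cT$, and they have depth less than $s$.
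\end{proof}

The lower bound for $T$ extends to other regular subgroups.

\begin{corollary}\label{cor:regular}
Let $R\le\Sigma$ induce a regular group on the first $k$ coordinates, for every $k\le n$. Then $d(R)\ge d(T)$. This holds in particular for every abelian regular subgroup of $\Sigma$.
\end{corollary}
\begin{proof}
Let $R_k$ be the group induced on $\F_p^k$. The kernel of $R_k\to R_{k-1}$ has order $p$, so it is central in $R_k$. If $g\in R$ induces a generator of this kernel, then $g_k\circ h=g_k$ for all $h\in R$. By transitivity $g_k$ is a non-zero constant, i.e.\ $\lt(g)=\partial_k$. Since $|R|=p^n$, we have $\lt(R)=\cT$, and Proposition~\ref{prop:closure} applies.
\end{proof}

\section{Refinements of partitions and the complexity of the chain}\label{sec:hard}
We return to the ascending chain. We first express the terms just after $N_\nu$ by means of refinements of partitions, and then show that refinements can encode independent sets of graphs.

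\subsection{Successive refinements}
The \emph{excess} of $x^\Lambda\partial_k$ is $\wt(\Lambda)-k$. It is additive under $*$, and by Theorem~\ref{thm:known} the set $\cN_\nu$ consists of the elements of non-positive excess.

\begin{definition}
The \emph{height} $\hgt(b)$ of $b\in\cB\setminus\cN_\nu$ is the supremum of the numbers $r$ for which there are elements $b=b_1,b_2,\dots,b_r$ of positive excess with $b_{i+1}\in\{b_i\}*\cN_\nu$ for all $i<r$. The elements of $\cN_\nu$ have height $0$.
\end{definition}

\begin{lemma}\label{lem:commute}
If $1\le\hgt(x^\Lambda\partial_k)\le s\le\sqrt n/30$, then $k>n/2$ and every part of $\Lambda$ is at most $n/2$.
\end{lemma}
\begin{proof}
Let $j$ be the smallest part of $\Lambda$. Multiplication by $x_{j-1}\partial_j$, or by $\partial_1$ if $j=1$, lowers the excess by one. Repeating this shows that the excess of $x^\Lambda\partial_k$ is at most $s$.

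Let $x^\Gamma\partial_l$ be any basis element of the same excess. Then $\wt(\Gamma)\le2n$, so $\Gamma$ has fewer than $2\sqrt n$ distinct parts. Put $q=5\sqrt n$. The following two operations preserve the excess.
\begin{enumerate}
\item If $l+q\le n$, choose a positive integer $a\le q$ which differs from $l$ and is not a part of $\Gamma$. Multiplication by $x_ax_l\partial_{l+a}$ raises the level by $a$.
\item If $\Gamma$ has a part $t>2q$, choose a positive integer $a\le q$ such that neither $a$ nor $t-a$ is a part of $\Gamma$. Multiplication by $x_ax_{t-a}\partial_t$ replaces $t$ by $a$ and $t-a$.
\end{enumerate}
Note that $(s+2)q\le n/2$. If $k\le n/2$, then the first operation can be performed $s$ times in succession. If $\Lambda$ has a part larger than $n/2$, then so can the second, always splitting the larger of the two new parts. Either way the height would exceed $s$.
\end{proof}

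\begin{lemma}\label{lem:height}
If $0\le s\le\sqrt n/30$, then $\cN_{\nu+s}=\{b\in\cB\mid\hgt(b)\le s\}$.
\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=0$ being clear. If $b\in\cN_{\nu+s}$, then $\{b\}*\cN_\nu\subseteq\cN_{\nu+s-1}$, and so $\hgt(b)\le s$.

Conversely, let $\hgt(b)\le s$ and $a\in\cN_{\nu+s-1}$, with $a*b$ defined. The level of one factor is a part of the partition of the other. By Lemma~\ref{lem:commute}, one of them must then lie in $\cN_\nu$. If $a\in\cN_\nu$, then $\hgt(a*b)\le s-1$. If $b\in\cN_\nu$, then $\hgt(a*b)\le\hgt(a)\le s-1$. Hence $b\in N_\cB(\cN_{\nu+s-1})$.
\end{proof}

A \emph{refinement} of a partition replaces one part by at least two parts with the same sum, in such a way that all multiplicities remain at most $p-1$ (cf.~\cite[Sec.~4]{modular}). Let $\rho(\Lambda)$ be the largest number of refinements that can be applied to $\Lambda$ in succession.

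\begin{proposition}\label{prop:refine}
Let $\Lambda\in\Part(n-1)$ have weight $n+1$, and let $1\le s\le\sqrt n/30$. Then $x^\Lambda\partial_n\in N_{\nu+s}$ if and only if $\rho(\Lambda)<s$.
\end{proposition}
\begin{proof}
The element $x^\Lambda\partial_n$ has excess $1$. Its product with $x^\Theta\partial_j\in\cN_\nu$, when defined, has positive excess exactly when $\wt(\Theta)=j$. These products are the elements $x^\Gamma\partial_n$ with $\Gamma$ a refinement of $\Lambda$. Thus $\hgt(x^\Lambda\partial_n)=\rho(\Lambda)+1$, and Lemma~\ref{lem:height} applies.
\end{proof}

For $s=1$ this is the unrefinability criterion of~\cite{unref,modular}.

\subsection{From graphs to partitions}
Let $G=(V,E)$ be a graph of maximum degree at most $3$, and let $\alpha(G)$ be its independence number. Take $M=2|V|+|E|$ indeterminates, namely $y_v,y'_v$ for $v\in V$ and $z_e$ for $e\in E$. We construct triples of linear forms in which the third entry is the sum of the first two. For each vertex $v$ let
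\[
\tau_v=(y_v,\ y'_v,\ y_v+y'_v),
\]
and assign distinct entries of $\tau_v$ to the edges at $v$. For each edge $e$ at $v$ let
\[
\tau_{v,e}=\begin{cases}
(y,\ z_e,\ y+z_e)&\text{if $e$ is assigned } y\in\{y_v,y'_v\},\\
(y_v+y'_v-z_e,\ z_e,\ y_v+y'_v)&\text{if $e$ is assigned } y_v+y'_v.
\end{cases}
\]
We call the first two entries of a triple \emph{small} and the third one \emph{large}.

\begin{lemma}\label{lem:triples}
If two small forms add up to a large one, then these three forms are the entries of a triple. The largest number of pairwise disjoint triples is $\alpha(G)+|E|$.
\end{lemma}
\begin{proof}
Large forms have non-negative coefficients. So if one summand is $y_v+y'_v-z_e$, then the other is $z_e$, and we obtain $\tau_{v,e}$. Otherwise both summands are indeterminates. They are then determined by their sum, and we obtain either some $\tau_v$ or some $\tau_{v,e}$.

The only pairs of distinct triples sharing an entry are $\tau_v,\tau_{v,e}$ and, for $e=uv$, $\tau_{u,e},\tau_{v,e}$. So disjoint families of triples are the independent sets of the graph $G'$ obtained from $G$ by inserting two new vertices in every edge. It is known that $\alpha(G')=\alpha(G)+|E|$~\cite{Poljak}. Indeed, an independent set of $G$ can be extended by one new vertex on each edge. Conversely, an independent set of $G'$ has at most one new vertex on each edge, and none on an edge of which it contains both ends. Deleting one end of each such edge, and all new vertices, removes at most $|E|$ vertices and leaves an independent set of $G$.
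\end{proof}

\begin{proposition}\label{prop:encode}
Put $K=5M^4$ and $\xi_i=i+Ki^2+K^2i^3+K^3i^4$. For every integer $R>2\xi_M$ there is a partition $\Lambda\in\Part(11R)$ such that
\[
\wt(\Lambda)>8R^2\qquad\text{and}\qquad\rho(\Lambda)=\alpha(G)+|E|.
\]
For fixed $p$ it can be computed from $G$ in time polynomial in $R$.
\end{proposition}
\begin{proof}
Consider a sum of four of the numbers $\xi_1,\dots,\xi_M$, with repetitions allowed. Its digits in base $K$ are the first four power sums of the indices. Hence the sum determines the multiset of the indices.

Substitute $5R+\xi_i$ for the $i$-th indeterminate. Small forms take values in $(4R,6R)$, and large forms take values in $(10R,11R)$. Consider an equation between two small forms, between two large forms, or between a sum of two small forms and a large one. After moving the negative terms across, both sides are sums of the same number of indeterminates, and this number is at most four. So the equation holds for the values only if it holds for the forms. We may thus identify the forms with their values, and Lemma~\ref{lem:triples} remains true. Define
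\[
\lambda_j=\begin{cases}
p-2&\text{if $j$ is small},\\
p-1&\text{if $j\le8R$ and $j$ is not small},\\
1&\text{if $j$ is large},\\
0&\text{otherwise}.
\end{cases}
\]
Then $\wt(\Lambda)\ge1+2+\dots+4R>8R^2$.

Given a disjoint family of triples, we can refine $\Lambda$ once for each triple, replacing its large entry by its two small entries. We claim that every sequence of refinements has this form. Suppose that some disjoint triples have already been used. An integer can now be inserted only if it exceeds $8R$, or if it is an unused small value, and in the latter case it can be inserted only once. So all the parts inserted by the next refinement exceed $4R$, while their sum is less than $11R$. There are therefore exactly two of them, and both are less than $7R$. Hence they are distinct unused small values. Their sum is a part exceeding $8R$, i.e.\ an unused large value. By Lemma~\ref{lem:triples} the three numbers form a triple, and it is disjoint from the previous ones. This proves the claim, and Lemma~\ref{lem:triples} gives the value of $\rho(\Lambda)$.
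\end{proof}

In the next statement a basis element is given by its level and by the list $(\lambda_1,\dots,\lambda_{n-1})$, so the size of the input is of order $n$.

\begin{theorem}\label{thm:hard}
Fix a prime $p$ and an integer $c\ge2$. The following problem is coNP-complete: given $n$, an integer $s$ with $1\le s\le n^{1/c}/30$, and $b\in\cB$, decide whether $b\in N_{\nu+s}$. It remains coNP-complete for $b=x^\Lambda\partial_n$ with $\wt(\Lambda)=n+1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:height}, $b\notin N_{\nu+s}$ if and only if $\hgt(b)>s$. This is certified by $s$ elements of $\cN_\nu$ whose successive products with $b$ are defined and have positive excess. So the problem is in coNP.

Given a graph $G$ of maximum degree at most $3$ and an integer $t$ with $1\le t\le|V|$, it is NP-complete to decide whether $\alpha(G)\ge t$~\cite{GJS}. Apply Proposition~\ref{prop:encode} with $R=2\xi_M+(30M)^c$, and put
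\[
n=\wt(\Lambda)-1,\qquad s=t+|E|.
\]
Both $R$ and $n$ are bounded by polynomials in $M$. Since $n\ge8R^2>11R$, we have $\Lambda\in\Part(n-1)$ and $s\le M\le n^{1/c}/30$. By Proposition~\ref{prop:refine},
\[
x^\Lambda\partial_n\notin N_{\nu+s}\iff\rho(\Lambda)\ge t+|E|\iff\alpha(G)\ge t.\qedhere
\]
\end{proof}

\begin{remark}
The theorem does not conflict with the algorithm of~\cite{rigid}, which runs through all the $2^n-1$ rigid commutators. It excludes, unless $\mathrm P=\mathrm{NP}$, a membership criterion that can be checked on the partition in time polynomial in $n$, as the criterion of Theorem~\ref{thm:known} can.
\end{remark}

\section{Conclusions and open problems}\label{sec:conclusion}
The two canonical subnormal series joining $T$ and $\Sigma$ behave very differently. The descending one has quadratic length, and the step at which a basis element leaves it is determined, to first order, by its largest excludant. The ascending one has at least cubic length, and its terms encode an NP-complete problem shortly after step $n$.

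The main question left open is the order of magnitude of $L$ for a fixed prime. For $p=2$ we know only that
\[
\frac{n^3}{6}-O(n^{5/2})\le L\le2^{n-1}.
\]
Proposition~\ref{prop:lower} holds for every saturated set. The lower bound would therefore improve if one could find a later term of the chain which has larger weights and still misses a basis element having an excludant close to $n$.

Theorem~\ref{thm:hard} concerns membership, and it does not rule out asymptotic formulas for the indices $|N_i:N_{i-1}|$. Finally, we do not know the second-order terms in Theorem~\ref{thm:defect}.

\end{document}
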